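# Log canonical thresholds of smooth Fano threefolds via minimal centres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheltsov and Shramov gave the global log canonical threshold of every smooth Fano threefold in 64 families, and of a general threefold in 20 more. We reprove their theorem by locating a single minimal log canonical centre, using a few rules that apply to many families at once. Five entries of the theorem need correction, and we determine the correct values. In particular, the threshold is 3/7 in family 3.16, and it drops to 4/9 for special members of family 3.11.

## 1. Introduction

Let $X$ be a complex Fano variety. For an effective $\mathbb Q$-divisor $D$, let $\mathrm{lct}(X,D)$ be the largest $\lambda$ such that $(X,\lambda D)$ is log canonical (lc). Put
$$\mathrm{lct}(X)=\inf\{\mathrm{lct}(X,D)\mid 0\le D\sim_{\mathbb Q}-K_X\}.$$
For smooth $X$ this is Tian's $\alpha$-invariant, by Demailly's appendix to [CS]. Its values on smooth surfaces were found in [Ch], and threefolds were treated in [CS].

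The *type* of a smooth Fano threefold is the number of its family in [CS, Table 1]. We use the standard descriptions of the families from [IP] and [MM].

**Theorem 1.1.** *Every smooth Fano threefold of the following types has the indicated threshold.*

| lct | Types |
|---|---|
| 1/5 | 2.36, 3.29 |
| 1/4 | 1.17, 2.28, 2.30, 2.33, 2.35, 3.23, 3.26, 3.30, 4.12 |
| 1/3 | 1.16, 2.29, 2.31, 2.34, 3.9, 3.14, 3.18–3.22, 3.24, 3.25, 3.28, 3.31, 4.4, 4.8–4.11, 5.1, 5.2 |
| 3/7 | 3.16, 4.5 |
| 1/2 | 1.11–1.15, 2.1, 2.3, 2.18, 2.25, 2.27, 2.32, 3.4, 3.10, 3.12, 3.15, 3.17, 3.27, 4.1–4.3, 4.6, 4.7, 5.3–5.8 |

*A threefold of type 3.11 is obtained from $\mathbb P^3$ by blowing up a point $O$ and then an elliptic quartic $C\ni O$. Its threshold is $4/9$ if $4O$ is a plane section of $C$, and $1/2$ otherwise.*

*A general threefold of the following types has the indicated threshold.*

| lct | Types |
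|---|---|
| 1/3 | 2.23, 2.26 |
| 1/2 | 2.5, 2.8, 2.10, 2.11, 2.14, 2.15, 2.19, 2.24, 3.2, 3.5–3.8, 4.13 |
| 2/3 | 3.3 |
| 3/4 | 2.4, 3.1 |
| 1 | 1.1 |

This is the main theorem of [CS], which we quote from the arXiv version, with five corrections.

- Types 2.26, 3.14 and 3.24 are listed there under $1/2$ (the last one also under $1/3$). Divisors exhibited in [CS] already give the upper bound $1/3$.
- Types 3.11 and 3.16 are listed under $1/2$. The relation $-K_X\sim H_1+2H_2$ used for them omits an exceptional divisor. Lemma 8.8 gives explicit divisors with smaller threshold.

Two further entries are right but need new proofs. For type 3.3, the fibres said in [CS] to have degree 4 have degree 5. For type 3.1, the generality assumption fails at points lying on lines of two different conic bundles.

The proof in [CS] studies the entire non-klt locus, mostly one family at a time. We first perturb the divisor so that this locus is one irreducible variety $Z$. Five lemmas (2.3–2.6 and 3.3) then constrain $Z$, and most families take a few lines. The long analysis of cubic surfaces becomes one projection argument, and the catalogue of singular del Pezzo surfaces shrinks to Corollary 3.2. We need neither the Viehweg–Hwang theorem on thresholds in families nor any earlier computation of a threefold threshold.

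Several ideas come from [CS]: adding auxiliary divisors, restricting to surfaces, convexity, the translation trick in Lemma 2.3(b), and the arguments for Corollary 3.2, Lemma 4.2 and types 1.14, 2.1, 2.3, 3.4, 3.24 and 4.1. So do most of the divisors giving upper bounds. Whatever we use from that paper is proved below. Other borrowed ideas are credited where they occur.

Sections 2–4 contain the tools. Sections 5–8 run through the families, and Section 9 treats types 3.1 and 3.3.

We write $\sim$ for $\mathbb Q$-linear equivalence, $Q$ for the smooth quadric threefold, and $W$ for the flag threefold. Pullbacks of classes and proper transforms of surfaces keep their names.

## 2. Preliminaries

Let $\mathrm{LCS}(X,\Delta)$ be the non-klt locus of an effective divisor $\Delta$. We use the following standard facts ([KM, Ch. 5], [La, Ch. 9]).

- *Vanishing.* If $-(K_X+\Delta)$ is ample, the multiplier ideal $\mathcal J(\Delta)$ has no higher cohomology.
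- *Connectedness.* If $f$ is projective with connected fibres and $-(K_X+\Delta)$ is $f$-ample, then $\mathrm{LCS}(X,\Delta)$ meets each fibre in a connected set.
- *Inversion of adjunction.* For a normal Cartier divisor $A\not\subset\operatorname{Supp}\Omega$, the pair $(X,A+\Omega)$ is plt near $A$ if and only if $(A,\Omega|_A)$ is klt. The analogous statement holds for lc pairs.
- At a smooth point of $X$ in $\mathrm{LCS}(X,\Delta)$, the multiplicity of $\Delta$ is at least 1.
- The function $t(\Delta)=1/\mathrm{lct}(X,\Delta)$ is subadditive and does not decrease under specialization.

**Lemma 2.1.** *Let $n\ge2$, and let $U$ be a point or a smooth curve.*

(a) *If $\Theta\ge0$ on $U\times\mathbb P^n$ has relative degree $<n$, then the intersection of $\mathrm{LCS}(\Theta)$ with a fibre has no isolated point.*

(b) *If $\Theta\ge0$ on $\mathbb P^n$ has degree $<2$, then $\mathrm{LCS}(\Theta)$ is empty or a hyperplane.*

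*Proof.* For (a), add a general hyperplane and use connectedness. For (b), cut a component of codimension $k\ge2$ by a general $\mathbb P^k$ and apply (a). ∎

**Setup 2.2.** For each family, $c$ denotes the value claimed in Theorem 1.1. The inequality $\mathrm{lct}(X)\le c$ usually follows from a displayed anticanonical divisor having a coefficient $1/c$.

For the converse, assume that some effective $D_0\sim-K_X$ has threshold $\lambda_0<c\le1$. Choose a minimal lc centre $Z$ of $(X,\lambda_0D_0)$. Tie-breaking [Ko1, §8.7] perturbs this pair by a small ample divisor so that $Z$ is its only lc centre. Thus there are $\lambda<c$ and an effective $D\sim-K_X$ such that
$$\Delta=\lambda D\ \text{ is lc},\qquad \mathrm{LCS}(X,\Delta)=Z .$$
We keep this notation, and our task is always to show that $Z$ cannot exist. Two remarks will be used throughout.

- If $Z$ is a surface, its coefficient in $D$ exceeds $1/c$. Hence $Z\cdot C=0$ for every covering family of curves with $-K_X\cdot C\le1/c$. In particular, for $c\le1/2$ it is vertical for every conic bundle.
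- If $Z$ is a curve, then $Z\cong\mathbb P^1$. Indeed, $\mathcal J(\Delta)=\mathcal I_Z$, so vanishing gives $H^1(\mathcal O_Z)=0$.

**Lemma 2.3.** *Let $\pi\colon X\to Y$ be a birational morphism to a Fano threefold. Then $Z\subset\operatorname{Exc}\pi$ in each of the following cases:*

(a) $\mathrm{lct}(Y)\ge c$;

(b) *$c\le1/2$, $\dim Z\le1$, and $Y$ is homogeneous;*

(c) *$c\le1/2$, $Z$ is a point, and $-K_Y-2H$ is nef for some base point free $H\not\sim0$.*

*Proof.* Otherwise $\pi(Z)$ lies in $\Lambda=\mathrm{LCS}(Y,\Theta)$, where $\Theta=\pi_*\Delta$. This settles (a).

In (b), $\dim\Lambda\le1$, so a general translate $g\Lambda$ misses $\Lambda$. By Kleiman's transversality theorem, the fibre product of log resolutions of $\Theta$ and $g\Theta$ is a log resolution of their sum. Hence $\mathrm{LCS}(\Theta+g\Theta)=\Lambda\sqcup g\Lambda$. This contradicts connectedness, as $2\lambda<1$.

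In (c), adding a general member of $|H|$ to $\Theta$ contradicts connectedness. ∎

**Lemma 2.4.** *Let $c\le1/2$ and $-K_X\sim2H+B+N$. Here $|H|$ is base point free with irreducible general member, $B\ge0$, and $N$ is nef. If $\dim Z\le1$ and $Z\cap\operatorname{Supp}B=\varnothing$, then $Z$ is a curve with $H\cdot Z=1$.*

*Proof.* For general $S\in|H|$, the divisor $-(K_X+\Delta+S+\frac12B)$ is ample. By connectedness $Z$ meets $S$, so $Z$ is a curve. Every point of $Z\cap S$ is isolated in $\mathrm{LCS}(S,(\Delta+\frac12B)|_S)$, and this locus is also connected. ∎

For a conic bundle $f$, let $\mathrm{Crit}(f)$ be the set of singular points of its fibres. For smooth fibres, the next lemma is a case of the Viehweg–Hwang theorem used in [CS].

**Lemma 2.5.** *Let $c\le1/2$, and let $f$ be a conic bundle on $X$. If $x\in Z\setminus\mathrm{Crit}(f)$, then $Z$ contains the fibre component $\ell$ through $x$.*

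*Proof.* Suppose not, and work étale locally near $f(x)$. If $\ell$ is the whole fibre, add to $\Delta$ a section $\Sigma$ through a general point of $\ell$.

If the fibre is $\ell+\ell'$, the deformations of $\ell'$ sweep out a divisor $R$ with $R\cdot\ell=1$ and $R\cdot\ell'=-1$. Add $\Sigma+\frac12R$, where $\Sigma$ is a section through a general point of $\ell'$. The sum has degree $\lambda+\frac12<1$ on both components.

In either case the non-klt locus meets the fibre in the isolated point $x$ and in a point of $\Sigma$. This contradicts connectedness. ∎

For a prime divisor $A$ with coefficient $a$ in $D$, put
$$D_A=(D-aA)|_A\sim(1-a)(-K_X|_A)+a(-K_A).\tag{1}$$

**Lemma 2.6.** (a) *If $A$ is normal and $Z\ne A$, then $Z\cap A\subset\mathrm{LCS}(A,\lambda D_A)$. So $t(D_A)\le1/c$ implies $Z\cap A=\varnothing$.*

(b) *Let a prime divisor $E\ne A$ be covered by curves $\ell$ with $-K_X\cdot\ell=A\cdot\ell=1$ and $E\cdot\ell=-1$. Then its coefficient $e$ in $D$ is at least $a-1$. In particular, $D_A\ge(a-1)E|_A$.*

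*Proof.* For (a), raise the coefficient of $A$ in $\Delta$ to 1 and use inversion of adjunction. For (b), note that $1=D\cdot\ell\ge a-e$. ∎

## 3. Del Pezzo surfaces

A *line* on a del Pezzo surface is a curve of anticanonical degree 1.

**Theorem 3.1** ([Ch, Theorem 1.7]). *A smooth del Pezzo surface has $\mathrm{lct}\ge1/3$. The bound improves to $1/2$ for $\mathbb P^1\times\mathbb P^1$ and in degree $\le6$, and to $3/4$ for cubics without Eckardt points.*

**Corollary 3.2.** *A del Pezzo surface of degree 3, 4 or 5 whose only singularity is one node has $\mathrm{lct}\ge1/2$.*

*Proof.* On the minimal resolution, the $(-2)$-curve meets two disjoint $(-1)$-curves. Any given point misses one of them. Contracting that curve yields a smooth del Pezzo surface of degree at most 6. ∎

**Lemma 3.3.** *Let $F$ be a fibre of a del Pezzo fibration $X\to\mathbb P^1$.*

(a) *If $\mathrm{lct}(F)\ge c$ and $Z$ meets $F$, then $Z=F$.*

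(b) *If $c\le1/2$ and $F$ is smooth, then $Z\cap F$ has no isolated point. So if $Z$ is a curve, it lies in a fibre.*

(c) *If $c\le1/2$ and $-K_X-2F-B$ is nef for some $B\ge0$, then $Z$ is a surface or meets $B$.*

*Proof.* Part (a) is Lemma 2.6(a). Part (c) follows from (b) and Lemma 2.4.

For (b), let $x$ be an isolated point. By (a), $F$ is $\mathbb P^2$, $\mathbb F_1$ or of degree 7. These surfaces are rigid, so the fibration is étale locally $U\times F$. In degree 7, contract one of two disjoint lines, chosen to miss $x$. We may therefore assume that $F$ is $\mathbb P^2$ or $\mathbb F_1$. If $h$ is the pullback of a general line of $\mathbb P^2$, then $-K_F-2h$ is nef. Adding $U\times h$ contradicts connectedness. ∎

On $\mathbb P^1\times\mathbb P^1$ with coordinates $(u,v)$, write $(p,q)$ for the class $p\{u=0\}+q\{v=0\}$.

**Lemma 3.4.** *Let $\Theta$ be an effective divisor.*

(a) *On $C\times\mathbb P^1$, with $C$ a smooth curve, $t(\Theta)$ is at most the larger of the degrees of $\Theta$ on the two factors.*

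*Now let $\Gamma\subset\mathbb P^1\times\mathbb P^1$ be a smooth curve of class $(1,k)$ on which $u$ has ramification indices at most 2.*

(b) *If $\Theta\sim(2,b)$, $s\ge0$ and $2s+b\le2$, then $t(s\Gamma+\Theta)\le2$.*

(c) *If $k=2$, $1\le a\le3$ and $\Theta\sim(2,3-a)$, then $t((a-1)\Gamma+\Theta)\le(5+a)/3$.*

*Proof.* For (a) and (b), apply inversion of adjunction to the fibre of the first projection through a given point. Its coefficient, and its local intersection with the rest of the divisor, both satisfy the stated bound.

For (c), take $\Gamma=\{u=v^2\}$ and specialize $\Theta$ under the $\mathbb G_m$-action with weights $(2,1)$. All components are now coordinate lines or curves $u=\gamma v^2$, with coefficients at most 2. They cross normally except at $(0,0)$ and $(\infty,\infty)$. At these points the $(2,1)$-weighted blow up makes the pair toroidal. Its exceptional curve has log discrepancy 3, and our divisor has order at most $2(a-1)+4+(3-a)=5+a$ along it. ∎

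**Lemma 3.5.** *Let $|M|$ be a very ample system of del Pezzo surfaces on a smooth threefold, and let $\Sigma\subsetneq|M|$ be closed. In a general pencil, every member is smooth or has a single node. Moreover, on each member belonging to $\Sigma$, no point of the base curve lies on two lines.*

*Proof.* The first claim says that a general pencil is Lefschetz. Its members therefore contain finitely many lines. If $N=\dim|M|$, the Lefschetz pencils violating the second claim depend on at most $(N-1)+(N-2)<2N-2$ parameters. ∎

## 4. Cubic surfaces and cubic threefolds

The next lemma replaces [CS, Section 3]. Pushing a divisor forward under a projection is an idea of Pukhlikov; see also [dFEM].

**Lemma 4.1.** *Let $S$ be a cubic surface that is smooth or has a single node. Let $x$ be a smooth point lying on at most one line. Then $(S,\frac34D)$ is lc at $x$ for every effective $D\sim-K_S$.*

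*Proof.* All coefficients of $D$ are at most $4/3$. For a line $L$, intersect with a general residual conic $C$, for which $C\cdot L=1-L^2\ge3/2$. For a conic, intersect with the residual line and use the bound for lines. For other curves, use the degree.

So plane sections are reduced. They have multiplicity at most 2 at $x$, and hence threshold at least $3/4$ there.

Suppose the lemma fails. Subtracting multiples of plane sections and rescaling, we may assume that $\operatorname{Supp}D$ contains no whole plane section through $x$. Put $m=\operatorname{mult}_xD>4/3$, and let $T$ be the tangent section at $x$. If $T$ is irreducible, then $m\le3/2$. Otherwise $T=L+C$, a line and an irreducible conic through $x$. Then $L\subset\operatorname{Supp}D$ because $m>1$, so $C\not\subset\operatorname{Supp}D$ and $m\le2$.

Blow up $x$, with exceptional curve $E$. The divisor $\Theta=\frac34\tilde D+(\frac34m-1)E$ fails to be lc at some $q\in E$. Thus $m+\operatorname{mult}_q\tilde D>8/3$. Intersecting with $\tilde D$ shows that $q\notin\tilde T$ in the first case, and $q\notin\tilde C$ in the second.

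Suppose $q\in\tilde L$, and write $D=aL+\Omega$ with $L\not\subset\operatorname{Supp}\Omega$. Inversion of adjunction on $\tilde L$ gives $a+(\Omega\cdot L)_x>8/3$.

- If $L^2=-1$, this forces $a>5/6$. Then $2=D\cdot C\ge a+m>2$.
- If $L$ contains the node, then $L^2=-1/2$. The plane through $L$ and another line through the node cuts out a third line in the smooth locus. This line meets $L$ away from $x$ and has coefficient at least $a-1$. Hence $a+(\Omega\cdot L)_x\le2+a/2\le8/3$.

So $q\notin\tilde T$. Projection from $x$ gives a morphism $\phi\colon\tilde S\to\mathbb P^2$ of degree 2. It maps $E$ isomorphically onto a line whose pullback is $E+\tilde T$, so it is étale at $q$. Thus $\phi_*\Theta$, which has degree $5/4$, is not lc. By Lemma 2.1(b), it contains a line with coefficient greater than 1.

This line corresponds to a plane section $\Pi\ni x$. If $\Pi=T$, its coefficient is $\frac34m-1<1$. Otherwise the components of $\Pi$ have total degree 2 over the line, and only $L$ can be contracted. Some uncontracted component is absent from $D$, so the coefficient is at most $\frac34\cdot\frac43=1$. This is a contradiction. ∎

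**Lemma 4.2.** *Let $V\subset\mathbb P^4$ be a cubic with isolated singularities and hyperplane class $H$. Let $0\le\Theta\sim bH$ with $b<1$. Then any curve in $\mathrm{LCS}(V,\Theta)$ is a line meeting $\operatorname{Sing}V$.*

*Proof.* A general hyperplane section is smooth. On it, the first paragraph of the preceding proof bounds all coefficients of $\Theta$ by $b$. Its non-klt locus is thus finite and connected, so the curve is a line $L$.

If $L$ misses $\operatorname{Sing}V$, a general residual conic meets $L$ twice at smooth points of $V$. Then $2b\ge2\operatorname{mult}_L\Theta\ge2$, which is false. ∎

The following surface result is needed only for type 3.1.

**Theorem 4.3** ([CPW]). *Let $S$ be a smooth cubic surface. If an effective $D\sim-K_S$ is not lc at $q$, then the tangent plane section at $q$ is not lc at $q$.*

## 5. Toric varieties

Let a connected solvable group act on $X$. By Borel's fixed point theorem, every member of $|-kK_X|$ specializes to an invariant one. So invariant divisors compute $\mathrm{lct}(X)$.

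For smooth toric $X$, these are the effective divisors $\sum_v(1+\langle m,v\rangle)D_v$, where $v$ runs over the ray generators. They have normal crossings, so $1/\mathrm{lct}(X)$ is the largest coefficient $\tau$ that occurs.

Put $e_0=-e_1-e_2-e_3$, $e_{12}=e_1+e_2$, and so on.

| Type | Rays | $m$ | $\tau$ |
|---|---|---|---|
| 1.17 | $e_0,e_1,e_2,e_3$ | $(3,-1,-1)$ | 4 |
| 2.33, 2.35 | those of 1.17, and $e_{12}$, resp. $e_{123}$ | same | 4 |
| 3.26, 3.30 | those of 2.35, and $e_{01}$, resp. $e_{12}$ | same | 4 |
| 4.12 | those of 3.30, and $e_{012}$ | same | 4 |
| 3.29 | those of 2.35, and $e_1+e_{123}$ | same | 5 |
| 3.25 | those of 2.33, and $e_{03}$ | $(2,-1,0)$ | 3 |
| 4.9, 5.2 | those of 3.25, and $e_{123}$, resp. $e_{123},e_{012}$ | same | 3 |
| 2.36 | $e_1,e_2,\pm e_3,2e_3-e_{12}$ | $(-1,-1,1)$ | 5 |
| 3.31 | $e_1,e_2,\pm e_3,e_3-e_1,e_3-e_2$ | same | 3 |
| 4.11 | $e_1,\pm e_2,\pm e_3,e_3-e_1,e_{23}$ | same | 3 |

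In each row, $m$ attains $\tau$. Conversely, each ray belongs to a collection of at most $\tau$ rays, repetitions allowed, with sum zero. This bounds its coefficient by $\tau$.

**Lemma 5.1.** *Theorem 1.1 holds for types 2.28, 2.30 and 3.23.*

*Proof.* The threefold is obtained by blowing up $\mathbb P^3$ over a plane $A$. The translations of $\mathbb P^3\setminus A$ act on it. The only invariant anticanonical $\mathbb Q$-divisor is $4A+3E$, or $4A+3E+2E_0$ for type 3.23. Here $E$ lies over the curve and $E_0$ over the point. This divisor has normal crossings. ∎

**Lemma 5.2.** *Theorem 1.1 holds for the products $\mathbb P^1\times S$, that is, for types 2.34, 3.27, 3.28, 4.10 and 5.3–5.8.*

*Proof.* The first factor gives the upper bound $1/2$. If $S$ is $\mathbb P^2$, $\mathbb F_1$ or of degree 7, a triple line gives $1/3$. By Lemma 3.3(a), $Z$ is a fibre over $\mathbb P^1$. But such a fibre has coefficient at most 2. ∎

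## 6. Del Pezzo threefolds

For $Q$ and $W$ (types 1.16 and 2.32), Lemma 2.3(b) applied to the identity shows that $Z$ is a surface. The largest possible coefficients are 3 and 2. Thus $\mathrm{lct}(Q)=1/3$ and $\mathrm{lct}(W)=1/2$.

When $\operatorname{Pic}X=\mathbb ZH$, subadditivity reduces the computation to multiples of prime divisors.

**Lemma 6.1.** *Let $\pi\colon X\to\mathbb P^3$ be a double cover branched in a smooth quartic or sextic. If $P\in|kH|$ is prime and $k\ge2$, then $(X,P/k)$ is lc.*

*Proof.* Let $x$ be a ramification point, and let $T$ be the preimage of the plane tangent to the branch surface at $\pi(x)$. For general $S\in|H|$ through $x$, we have $2k=P\cdot T\cdot S\ge2\operatorname{mult}_xP$. So the pair is lc at $x$.

If the pair is not lc at an unramified point, then the degree 2 divisor $\pi_*P/k$ is not lc. Lemma 2.1(b), applied to a slightly smaller multiple, shows that $\pi(P)$ is a plane. Then $k=1$. ∎

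**Corollary 6.2** (cf. [Pu]). *A general threefold of type 1.1 has threshold 1.*

*Proof.* Plane sections of a smooth sextic are reduced. A triple point imposes six conditions, while a point and a plane through it have five parameters. So for a general sextic, every $S\in|H|$ has Du Val singularities, and $(X,S)$ is lc. Now apply Lemma 6.1. ∎

**Lemma 6.3.** *The threefolds $V_d$ of types 1.11–1.15 have threshold $1/2$.*

*Proof.* Here $-K_X\sim2H$ and $H^3=d$. Take $D_0=2P/k$ with $P\in|kH|$ prime. The centre $Z$ is not a surface, so it is a curve with $H\cdot Z=1$ by Lemma 2.4. For $d=1$ the proof of that lemma still applies, since the covering curves of class $H^2$ show that the base point of $|H|$ is not in $Z$. The pair $(X,P/k)$ is not lc along $Z$, so $\operatorname{mult}_ZP>k$.

Let $d\le2$. Then $k=1$. For $d=2$ this is Lemma 6.1. For $d=1$, the curves of class $H^2$ meeting $Z$ lie in $P$, and they sweep out a member of $|H|$. So $P=\{x_0=0\}$ is singular along $Z$. The derivative $\partial/\partial x_0$ of the equation of $X$ vanishes somewhere on $Z$, which gives a singular point of $X$.

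For $d=3$, use Lemma 4.2.

For $d=4,5$, blow up $Z$, with exceptional divisor $E$. By [IP, Proposition 3.4.1], the result is the blow up of $\mathbb P^3$, resp. $Q$, along a smooth curve $\Gamma$. Its exceptional divisor is $R\sim2H-3E$, resp. $H-2E$, and $E$ maps onto an irreducible quadric surface containing $\Gamma$. A fibre $\ell$ of $R$ has $H\cdot\ell=E\cdot\ell=1$. Therefore $\operatorname{mult}_ZP>k$ forces $P=R$.

The curve $R\cap E$ is reduced. Indeed, write locally $\Gamma=\{x=z=0\}$, and the quadric as $g_1x+g_2z=0$. As the quadric has rank at least 3, the functions $g_i|_\Gamma$ have no common double zero. So the log pullback of $P/k$, which is $\frac12(R+E)$, resp. $R+E$, is lc over the generic point of $Z$. This is a contradiction. ∎

## 7. Fano threefolds with $\rho=2$

Unless stated otherwise, $E$ is the exceptional divisor of the blow up under discussion.

**Lemma 7.1.** *Theorem 1.1 holds for types 2.25 and 2.27.*

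*Proof.* We blow up an elliptic quartic or a twisted cubic in $\mathbb P^3$. The class $N=2H-E$ is base point free, and $-K_X\sim2N+E\sim2H+N$.

By Lemma 2.1(b), $Z$ is a plane or lies in $E$. Planes and $E$ meet the general secant, which has anticanonical degree 2. So $\dim Z\le1$ and $Z\subset E$. By Lemma 2.4, $Z$ maps onto a line contained in the blown-up curve, which is absurd. ∎

**Lemma 7.2.** *Theorem 1.1 holds for types 2.15, 2.19, 2.23, 2.26 and 2.29.*

*Proof.* We blow up a curve $\Gamma$ on a smooth quadric surface $A\subset Y$. Smoothness of $A$ is the only generality assumption.

- For the first two types, $Y=\mathbb P^3$ and $\Gamma\sim(3,3),(2,3)$. Put $r=2$.
- For the others, $Y=Q$ and $\Gamma\sim(2,2),(1,2),(1,1)$. Put $r=3$.

Then $-K_X\sim rA+(r-1)E\sim2H+A$. We have $a\le r$, so $Z\ne A$.

If $a\le1$, then (1) gives $t(D_A)\le2$. If $a\ge1$, Lemma 2.6(b) gives $D_A=(a-1)\Gamma+\Theta$, with $\Theta$ effective of class $(4-2a,4-2a)$, resp. $(3-a,3-a)$. Subadditivity again gives $t(D_A)\le2$. Thus $Z\cap A=\varnothing$.

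Now $Z\subset E$. On $Q$ this is Lemma 2.3(a). On $\mathbb P^3$ it follows from Lemma 2.1(b), since planes meet $A$. As $E$ also meets $A$, we have $\dim Z\le1$. Lemma 2.4 then produces a line in $\Gamma$. ∎

**Lemma 7.3.** *Theorem 1.1 holds for type 2.31.*

*Proof.* We blow up a line in $Q$. Thus $-K_X\sim3(H-E)+2E$ and $Z\subset E\cong\mathbb F_1$. The $\mathbb P^1$-bundle $X\to\mathbb P^2$ restricts on $E$ to the contraction of the negative section. So $E$ has coefficient $e\le2$, and $Z$ is that section by Lemma 2.5. But $D_E$ has degree $1+e\le3$ on a ruling, contrary to Lemma 2.6(a). ∎

**Lemma 7.4.** *Theorem 1.1 holds for types 2.1, 2.3, 2.5, 2.10 and 2.14.*

*Proof.* We blow up the base curve $C$ of a pencil in $|H|$ on $V_d$. With $F=H-E$, we have $-K_X\sim2F+E$ and $Z\subset E=C\times\mathbb P^1$.

For $d\le2$, the degrees of $D_E$ on the two factors are $d(1-e)$ and $1+e$. So $e\le1$ and $t(D_E)\le2$, contrary to Lemma 2.6(a). For $d\ge3$, take a Lefschetz pencil and apply Corollary 3.2 and Lemma 3.3(a). ∎

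**Lemma 7.5.** *Theorem 1.1 holds for types 2.8, 2.11, 2.18 and 2.24.*

*Proof.* There is a conic bundle $f\colon X\to\mathbb P^2$. Let $H$ be the pullback of a line.

For general types 2.8 and 2.11, $-K_X\sim2H+A$. Here $A\cong\mathbb P^1\times\mathbb P^1$ is a bisection with $-K_X|_A\sim(1,1)$, resp. $(1,2)$. So $a\le1$, and (1) shows that $Z$ misses $A$. Every vertical surface meets $A$, so $\dim Z\le1$.

For types 2.18 and 2.24, $-K_X\sim2H+N$, where $|N|$ defines a quadric fibration, resp. a $\mathbb P^1$-bundle. If $Z$ were a surface, it would be vertical for both contractions, which is impossible.

In all four cases, Lemmas 2.4 and 2.5 show that $Z\subset\mathrm{Crit}(f)$ and that $f(Z)$ is a line. For general types 2.8, 2.11 and 2.24, the discriminant is irreducible of degree 6, 5 and 3, a contradiction.

Type 2.18 is the double cover of $\mathbb P^1\times\mathbb P^2$ branched in a smooth surface $q_0+sq_1+s^2q_2=0$. By Lemma 3.3(b), we may assume that $Z$ lies over $\{s=z=0\}$, with $z$ linear. Then $z$ divides $q_0$ and $q_1$. So the branch surface is singular where $s=z=q_0/z=0$. ∎

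**Lemma 7.6.** *A general threefold of type 2.4 has threshold $3/4$.*

*Proof.* We blow up the base curve of a general pencil of cubics $F$ in $\mathbb P^3$, and $-K_X\sim\frac43F+\frac13E$. A fibre has coefficient at most $4/3$. By Lemma 3.3(a), $Z$ is a proper subvariety of a fibre $F$ that is singular or has an Eckardt point.

The centre $Z$ meets the base curve $E\cap F$. For a curve this holds by ampleness, and for a point by Lemma 2.1(a) on $\mathbb P^3$. At a common point, Lemmas 3.5 and 4.1 contradict Lemma 2.6(a). ∎

## 8. Fano threefolds with $\rho\ge3$

**Lemma 8.1.** *Theorem 1.1 holds for types 3.2, 3.5, 3.8, 3.21, 4.3 and 4.13.*

*Proof.* In each case there are a del Pezzo fibration with fibre $F$ and a surface $A\cong\mathbb P^1\times\mathbb P^1$ such that $-K_X-2F-A$ is base point free. By Lemma 3.3(c), it suffices to show that $Z$ misses $A$ and is not a surface.

For general type 3.2, $A$ is the tautological divisor. It is a bisection of the extremal conic bundle, with $-K_X|_A\sim(1,1)$. We argue as for type 2.8.

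In the other cases we blow up a curve $\Gamma\subset A\subset Y$ of class $(1,k)$, where $F|_A\sim(1,0)$. The ramification hypothesis of Lemma 3.4 is automatic for $k=2$, and is our generality assumption otherwise.

| Type | $Y$ | $A$ | $k$ | $(-K_Y-aA)\vert_A$ |
|---|---|---|---|---|
| 3.5, 3.8 | $\mathbb P^1\times\mathbb P^2$ | $\mathbb P^1\times$ conic | 5, 4 | $(2,6-4a)$ |
| 4.3, 4.13 | $(\mathbb P^1)^3$ | $\mathbb P^1\times$ diagonal | 2, 3 | $(2,4-2a)$ |
| 3.21 | $\mathbb P^1\times\mathbb P^2$ | $\mathbb P^1\times$ line | 2 | $(2,3-a)$ |

For type 3.21 we also have $-K_X\sim2F+3A+2E$. Pushing forward to $Y$ gives $a\le1/c$, so $Z\ne A$.

If $a\le1$, then $t(D_A)\le2$ by (1). If $a\ge1$, then $D_A-(a-1)\Gamma$ is effective, with the class in the last column. Lemma 3.4(b) or (c) gives $t(D_A)\le1/c$. Hence $Z$ misses $A$.

By Lemma 3.3(a), $Z$ lies in a fibre. The fibres are irreducible and meet $A$, so $Z$ is not a surface. ∎

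**Lemma 8.2.** *Theorem 1.1 holds for types 3.9, 3.14, 3.19, 3.22, 4.2 and 4.5.*

*Proof.* Each threefold is the blow up of a split $\mathbb P^1$-bundle over a surface $S$, along a smooth curve $\Gamma$ in one of two disjoint sections. So there is a conic bundle $f\colon X\to S$ with discriminant $\Gamma$ and disjoint sections $A_1,A_2$. Write $f^*\Gamma=E_1+E_2$, where $E_i$ meets $A_i$, and put $N_i=-A_i|_{A_i}$. Then
$$-K_X\sim A_1+A_2-f^*K_S,\qquad\Gamma\sim N_1+N_2 .$$

For the first four types, $S=\mathbb P^2$, and the degrees of $N_1,N_2$ are $2,2$; $1,2$; $1,1$; and $2,0$. For types 4.2 and 4.5, $S=\mathbb P^1\times\mathbb P^1$ and $N_1\sim(1,1)$, while $N_2\sim(1,1)$, resp. $(0,1)$.

This gives the upper bounds except for type 4.5. There, take $\Gamma=\{u=v^2\}$ and use
$$-K_X\sim2A_1+E_1+f^*(2\{u=0\}+\{v=0\}).$$
Near a general point of the fibre of $E_1$ over $(0,0)$, its equation is $(u-v^2)u^2v=0$. The weights $(2,1)$ give the bound $3/7$.

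Let $a\le2$ be the coefficient of $A_i$, and let $j\ne i$. Then $D_{A_i}\sim-K_S+(a-1)N_i$. For $a\ge1$,
$$D_{A_i}=(a-1)\Gamma+\Theta,\qquad0\le\Theta\sim-K_S-(a-1)N_j .$$
On $\mathbb P^2$, the divisor $D_{A_i}$ has degree at most 5, and lines have coefficient at most 3. So $t(D_{A_i})\le3$ by Lemma 2.1(b). On $\mathbb P^1\times\mathbb P^1$, we get $t(D_{A_i})\le2$ if $a\le1$ or $N_j\sim(1,1)$. In the remaining case, Lemma 3.4(c) gives $t(D_{A_i})\le7/3$.

So $Z$ misses both sections. It is therefore neither a vertical surface nor a fibre component. By Lemma 2.5, $Z\subset\mathrm{Crit}(f)\cong\Gamma$. Apply Lemma 2.4 with $B=A_1+A_2$, and with $H$ the pullback of a line or of $(1,0)$. It gives $H\cdot\Gamma=1$, which is false. ∎

**Lemma 8.3.** *Theorem 1.1 holds for types 3.10, 3.15, 4.6 and 4.7.*

*Proof.* We blow up disjoint curves: two conics in $Q$, a conic and a line in $Q$, three lines in $\mathbb P^3$, or two lines in $W$. Let $E_i$ be the exceptional divisors, and put $F_i=H-E_i$. On $W$, take $H$ from the projection that contracts the $i$-th line. Both $F_i$ and $-K_X-2F_i-E_i$ are base point free. Each $|F_i|$ is a pencil, except that for type 3.15 the system $|F_2|$ defines a conic bundle.

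First, $Z$ is not a surface.

- For type 3.10, Lemma 3.3(a) would put $Z$ in a fibre of both pencils.
- For type 3.15, $Z$ would be vertical, hence of class $kF_2$, $E_1$ or $2F_2-E_1$. Each class is positive on the lines of $Q$ meeting the conic, which have anticanonical degree 2.
- For type 4.6, Lemma 2.3(a) for $X\to(\mathbb P^1)^3$ makes $Z$ the quadric through the three lines. Its coefficient is at most 2.
- For type 4.7, Lemma 2.3(a) gives $Z=E_i$. This is horizontal for the conic bundle defined by the two pencils.

By Lemma 2.3(b), $Z\subset E_j$ for some $j$. Take $i\ne j$. If $|F_i|$ is a pencil, we contradict Lemma 3.3(c). Otherwise Lemma 2.4 gives $F_2\cdot Z=1$, although $|F_2|$ maps $E_1$ onto a smooth conic. ∎

**Lemma 8.4.** *Theorem 1.1 holds for types 3.12 and 3.18.*

*Proof.* We blow up $\mathbb P^3$ along a line $L$ and a disjoint curve $C$, which is a twisted cubic, resp. a conic. Put $F=H-E_L$. Lemma 2.3(c) applies to the contraction of either of the disjoint divisors $E_L$ and $E_C$. So $Z$ is not a point. By Lemma 3.3(a), it lies in a fibre $F$.

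For type 3.12, $-K_X\sim2F+E_L+(2H-E_C)$. The contraction to type 2.27 gives $Z=F\cap E_L$. The systems $|F|$ and $|2H-E_C|$ define a birational morphism to $\mathbb P^1\times\mathbb P^2$, which contracts the secants of $C$ meeting $L$. Only finitely many of them lie in $F$. So $Z$ is not in the exceptional locus, contrary to Lemma 2.3(b).

For type 3.18, $-K_X\sim3F+2E_L+\Pi$, where $\Pi$ is the plane of $C$. Contracting $\Pi$ gives type 2.29, so $Z\subset\Pi$. By Lemma 2.3(b), $Z$ is $\Pi\cap E_L$ or $\Pi\cap E_C$. Neither curve lies in a fibre. ∎

**Lemma 8.5.** *Theorem 1.1 holds for types 3.20, 4.1, 4.4 and 5.1.*

*Proof.* In each case Lemma 2.3(a) applies to several contractions whose exceptional loci have no common point.

Type 3.20 is the blow up of two disjoint lines in $Q$, and $-K_X\sim3(H-E_1-E_2)+2E_1+2E_2$. Contract either $E_i$.

Types 4.4 and 5.1 are obtained from type 2.29 by blowing up two, resp. three, fibres of $E$. If $G_i$ are the new exceptional divisors, then $-K_X\sim3F+2E+\sum G_i$, where $F$ comes from the quadric fibration. Contracting all but one $G_i$ gives type 3.18.

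Type 4.1 is a divisor of degree $(1,1,1,1)$ in $(\mathbb P^1)^4$. Forgetting the $i$-th factor contracts the locus $E_i$ where both partial derivatives in that factor vanish. We have $-K_X\sim2F_i+E_i$, with $F_i$ a fibre over that factor. Smoothness gives $\bigcap E_i=\varnothing$. ∎

**Lemma 8.6.** *Theorem 1.1 holds for types 3.4, 3.24 and 4.8.*

*Proof.* Type 3.4 is the blow up of a smooth conic fibre on type 2.18. In the notation of Lemma 7.5, $-K_X\sim2(H-E)+E+N$. We have $Z\subset E$, so $Z$ contains a conic fibre by Lemma 2.5. It then meets a general member of $|N|$, a smooth sextic del Pezzo surface. This contradicts Lemma 3.3(a).

Types 3.24 and 4.8 are the blow ups of $W$ in a line, and of $(\mathbb P^1)^3$ in a curve of degree $(0,1,1)$. In both cases the curve lies on two surfaces $A,A'$ with $-K_X\sim2A+2A'+3E$. There is a smooth fibration over $\mathbb P^1$, with fibres $\mathbb F_1$, resp. of degree 7. Lemma 3.3(a) makes $Z$ a fibre, whereas $Z\subset E$. ∎

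**Lemma 8.7.** *Theorem 1.1 holds for types 3.7 and 3.17.*

*Proof.* Type 3.17 has degree $(1,1,1)$ in $\mathbb P^1\times\mathbb P^1\times\mathbb P^2$, so $-K_X\sim F_1+F_2+2H$. No surface is vertical over both $\mathbb P^1\times\mathbb P^1$ and $\mathbb P^2$. Lemmas 2.4 and 2.5 then give a line in the discriminant in $\mathbb P^2$, which is a smooth conic.

Type 3.7 is the blow up of the elliptic base curve of a general pencil of hyperplane sections of $W$. Here $-K_X\sim2F+E$ and $Z\subset E$. By Lemma 3.3(a), $Z$ lies in a singular fibre $F$. Since $E\cap F$ is elliptic, $Z$ is a point.

By Lemma 2.5, this point is critical for both conic bundles $X\to\mathbb P^2$. So it lies on the proper transforms of two lines of $W$. These have degree 0 on $F$, hence lie in $F$. This contradicts Lemma 3.5. ∎

The two cases of type 3.11 below are also distinguished in Fujita's work on K-stability [Fu].

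**Lemma 8.8.** *Theorem 1.1 holds for types 3.11 and 3.16.*

*Proof.* Blow up $O\in\mathbb P^3$, and then an elliptic quartic or a twisted cubic $C\ni O$. Call the exceptional divisors $E_0$ and $E$. Projection from $O$ gives a conic bundle $f$. One of its fibres consists of $\ell=E\cap E_0$ and the tangent line $r$ of $C$ at $O$. Put $x=\ell\cap r$.

*Step 1: if $c\le1/2$, then $Z=x$.* Lemmas 7.1 and 2.3(a) give $Z\subset E_0$. The map $f|_{E_0}$ is birational and contracts only $\ell$. So Lemma 2.5 leaves $Z=x$ or $Z=\ell$.

Together with $f$, the system $|2H-E_0-E|$ defines a birational morphism to $\mathbb P^1\times\mathbb P^2$, resp. $W$. It contracts only fibre components of $f$, and it does not contract $\ell$. So Lemma 2.3(b) excludes $Z=\ell$.

*Step 2: the ordinary case of type 3.11.* We have $-K_X\sim2F+E$, where $F\sim2H-E_0-E$ is the fibre class of a del Pezzo fibration. The fibre through $x$ comes from the quadric containing $C$ and $r$. This quadric is a cone exactly when $4O$ is a plane section. If it is smooth, Lemma 3.3(b) gives $\mathrm{lct}(X)=1/2$.

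*Step 3: upper bounds in the other cases.* In affine coordinates at $O$, the curve is $g=h=0$, where

- for type 3.16: $g=z_3-z_1z_2$ and $h=z_2-z_1^2$; put $n=3$;
- for special type 3.11: $g=z_3-z_2^2$ and $h=z_2-z_1^2+\alpha z_2z_3+\beta z_3^2$; put $n=4$.

The second form comes from a Weierstrass equation with origin $O$.

Let $v$ be the monomial valuation with weights $(1,2,n)$. Then $v(E_0)=v(E)=1$, so its log discrepancy on $X$ is $(3+n)-2-1=n$. A divisor $D\in\frac1k|-kK_X|$ is given by a form $\varphi$ of degree $4k$, and $v(D)=v(\varphi)/k-3$. The quartics
$$(z_1z_3-z_2^2)z_3^2\quad(n=3),\qquad(z_3-z_2^2)z_3^2\quad(n=4)$$
contain $C$, are singular at $O$, and have $v(D)=2n+1$. Thus $\mathrm{lct}(X)\le n/(2n+1)$.

*Step 4: lower bounds.* Let $\mathbb G_m$ act with weights $(1,2,n)$. It specializes $(X,D)$ to an invariant pair $(X',D')$. By Step 1 and semicontinuity at $x$, it suffices to bound $\mathrm{lct}(X',D')$.

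For $n=3$ we have $X'=X$. For $n=4$, the threefold $X'$ is given by $\alpha=\beta=0$. It is a Fano hypersurface in $\mathrm{Bl}_O\mathbb P^3\times\mathbb P^1$. Its only singularity is a terminal point over the cusp of $C$, away from $E_0$. Step 1 remains valid on $X'$: the proof of Lemma 7.1 is unchanged, and that of Lemma 2.5 works with $R=E$.

The functions $z_1$, $z_2/z_1$, $g/h$ are coordinates at $x$, of weights $1,1,n-2$. In the chart $z_3=1$ of $\mathbb P^3$, give $z_0,z_1,z_2$ the weights $n,n-1,n-2$. There the ideal $I_C$ is generated in weights at least $2n-4$. The form $\varphi\in I_C^k$ defining $D'$ has weight $4kn-v(\varphi)$. Hence $v(D')\le2n+1$.

Suppose $\mu=\mathrm{lct}(X',D')<n/(2n+1)$. On the weighted blow up of $x$, the exceptional divisor has coefficient less than 1 in the log pullback of $\mu D'$. By homogeneity, the pair stays lc when this coefficient is raised to 1. So $x$ is not an lc centre, contrary to Step 1. ∎

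## 9. Types 3.1 and 3.3

A threefold of type 3.1 is a double cover $w^2=f(x,y,z)$ of $(\mathbb P^1)^3$, with $f$ of degree $(2,2,2)$. Let $P$ and $P'$ be the discriminants of $f$ with respect to $y$ and $z$.

**Lemma 9.1.** *For general $f$, there is no irreducible curve $\gamma$ of degree $(1,\epsilon,\epsilon')$, with $\epsilon,\epsilon'\in\{0,1\}$, on which both $f$ and $PP'$ are squares (zero included).*

*Proof.* Assume $\epsilon\ge\epsilon'$, and put $d=1+\epsilon+\epsilon'$. These curves depend on $2d$ parameters. So it suffices to show that a fixed curve imposes more than $2d$ conditions on $f$.

Take $\gamma=\{\eta=\zeta=0\}$, where $\eta=y-\epsilon x$ and $\zeta=z-\epsilon'x$. With coefficients in $\mathbb C[x]$, write
$$f\equiv A+B\eta+C\eta^2+B'\zeta+C'\zeta^2\pmod{\eta\zeta}.$$
On $\gamma$ we have $P=B^2-4AC$ and $P'=B'^2-4AC'$.

The equation $A=0$ imposes $2d+1$ conditions, and being a nonzero square imposes $d$. So fix $A=g^2$, with $\deg g=d$ after a change of coordinates. We need $d+1$ further conditions.

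Adding multiples of $\eta$ to $f$ leaves $A,B',C'$ fixed. In this way we can change $C$, or change $B$ alone, by any polynomial of degree less than $n=3-\epsilon+2\epsilon'$. The same holds for $C'$ and $B'$, with $n'=3-\epsilon'+2\epsilon$. Note that $n\ge d$ and $n'\ge d+1$.

If $P=0$, then $g$ divides $B$, and $C$ is determined. This is at least $d+1$ conditions. The equation $C'=0$ is at least $n'$ conditions.

Otherwise fix $B,C,C'$, and let $P_0$ be the squarefree part of $P$. We need $B'^2-P_0h^2=4g^2C'$ for a polynomial $h$ of bounded degree.

- If $P_0$ is nonconstant, the function $B'+h\sqrt{P_0}$ has fixed norm and finitely many possible divisors. This leaves finitely many $B'$, giving $n'$ conditions.
- If $P$ is a square, factoring the left side leaves one parameter for $B'$, giving $n'-1$ conditions. That $P$ is a square is one more condition. Indeed, if $g\nmid B$, then $P/g^2$ is nonconstant, and adding a general constant to $C$ gives it a simple zero. ∎

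The first step of the next proof follows Zhuang's use of isolated non-lc points; see [Zh] and [Ko2].

**Lemma 9.2.** *A general threefold of type 3.1 has threshold $3/4$.*

*Proof.* We have $-K_X\sim F_1+F_2+F_3$, a sum of fibres of three fibrations in quartic del Pezzo surfaces. The three fibres through a singular point of one of them have total multiplicity at least 4. So $\mathrm{lct}(X)\le3/4$.

We claim that every effective $D\sim-K_X$ is lc outside a finite set. Granting this, put $D'=(1-\varepsilon)D$. By vanishing, $\mathcal J(D')$ is trivial or the maximal ideal $\mathfrak m$ of a point. For a divisorial valuation $v$ with log discrepancy $A_X(v)$, we get
$$v(D')<A_X(v)+v(\mathcal J(D'))\le\tfrac43A_X(v),$$
since $A_X(v)\ge3v(\mathfrak m)$. This proves the lemma.

To prove the claim, first intersect with the conics $F_i\cdot F_j$. This bounds all coefficients of $D$ by 1. Suppose $D$ is not lc along a curve $\Gamma$. Connectedness for $D'$ on a general $F_i$ gives $F_i\cdot\Gamma\le1$.

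After permuting the factors, $\Gamma$ maps isomorphically onto a curve $\gamma$ as in Lemma 9.1. Since $f|_\gamma$ is a square, $PP'|_\gamma$ is not. In particular, none of $f,P,P'$ vanishes identically on $\gamma$.

So for general $F_1$, the point $p=\Gamma\cap F_1$ is unramified and lies on no line. Blowing it up gives a smooth cubic surface with an exceptional line $G$. The log pullback of $D|_{F_1}$ is effective and anticanonical, so its coefficients are at most 1. By connectedness, it fails to be lc at exactly one point $q\in G$.

By Theorem 4.3, some conic residual to $G$ meets $G$ only at $q$. That is, some anticanonical curve of $F_1$ has a double tangent line at $p$, in the direction $q$.

The space $H^0(-K_{F_1})$ is spanned by $1,\eta,\zeta,\eta\zeta,w$. Expanding $w=\sqrt f$ shows that the tangent cones of the members singular at $p$ form the pencil $\langle\eta\zeta,\ P\eta^2+P'\zeta^2\rangle$. Hence $(\eta/\zeta)^2=P'/P$ at $q$. Being unique, $q$ depends rationally on $p$. So $P'/P$ is a square on $\gamma$, a contradiction. ∎

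**Lemma 9.3.** *A general threefold of type 3.3 has threshold $2/3$.*

*Proof.* The threefold has degree $(1,1,2)$ in $\mathbb P^1\times\mathbb P^1\times\mathbb P^2$, and $-K_X\sim F_1+F_2+H$. Forgetting the $i$-th factor gives a blow up $\pi_i\colon X\to\mathbb P^1\times\mathbb P^2$. Its centre is the base curve $C_i$, of genus 3, of the pencil of quintic del Pezzo surfaces $F_i$. Its exceptional divisor satisfies $F_i+E_i\sim F_j+2H$, where $j\ne i$. Thus $-K_X\sim\frac12(3F_1+F_2+E_1)$.

We assume that both pencils satisfy Lemma 3.5, with $\Sigma$ the set of singular members. We also assume that the conic bundle over $\mathbb P^1\times\mathbb P^1$ has no double fibre. One more condition appears in Step 3.

*Step 1: the possible centres.* The conic bundles over $\mathbb P^1\times\mathbb P^1$ and $\mathbb P^2$ bound by 1 the coefficient of every surface other than a fibre $F_i$. Pushing forward by $\pi_i$ bounds that of $F_i$ by $3/2$. So $\dim Z\le1$.

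Suppose $Z\not\subset E_i$. Since $3\lambda<2$, Lemma 2.1 and inversion of adjunction show that $\pi_i(Z)$ is a line in a fibre $\mathbb P^2$. So $H\cdot Z=1$ and $F_j\cdot Z=0$. If instead $Z\subset E_i$, then $Z$ maps to a point of $C_i$, and hence to a point of $\mathbb P^2$.

No curve is contracted by both $\pi_1$ and $\pi_2$. Therefore $Z$ is either a point of $E_1\cap E_2$ or a line in a fibre over $\mathbb P^1\times\mathbb P^1$.

*Step 2: $Z$ is not a point.* Let $F_1\ni Z$. Over an étale neighbourhood $U$ in the first factor, we construct a birational morphism to $U\times\mathbb P^2$ that is an isomorphism near $Z$. This contradicts Lemma 2.1(a).

If $F_1$ is smooth, the family is trivial over $U$. The ten lines of $F_1$ correspond to pairs in $\{1,\dots,5\}$. The four lines containing a given index can be contracted to give $\mathbb P^2$. At most two lines pass through $Z$, so some index is available.

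If $F_1$ is nodal, the only line through $Z$ is a fibre of $E_2$, by Lemma 3.5. Over $U$, the fourfold cover $C_2$ splits into a section and a triple cover containing $\pi_2(Z)$. Conics through the triple cover define the morphism. It contracts only lines, and not the line through $Z$.

*Step 3: $Z$ is not a line.* Choose coordinates $s$, $t$, $(x:y:z)$ such that $Z=\{s=t=z=0\}$ and
$$X=\{zL+sQ_1+tQ_2+stQ_3=0\},$$
with $L$ linear and the $Q_i$ quadratic. None of $L,Q_1,Q_2$ vanishes identically on $Z$. So the surfaces $F_1=\{s=0\}$, $F_2=\{t=0\}$ and $H_0=\{z=0\}$ are smooth and pairwise transversal at its generic point.

The substitution $\sigma=z/s$, $\tau=z/t$ identifies their complement with $V\setminus\{z=0\}$, where
$$V=\{\sigma\tau L+\tau Q_1+\sigma Q_2+zQ_3=0\}\subset\mathbb P^4 .$$
The hyperplane section $G=V\cap\{z=0\}$ corresponds to the exceptional divisor of the blow up $\tilde X$ of $Z$.

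For general $X$, the cubic $V$ is smooth where $z=0$ and $(x,y)\ne0$. To see this, consider the strata on which none, one or both of $\sigma,\tau$ vanish. They have dimensions 3, 2 and 1. A singularity at a given point of these strata imposes 5, 4 and 3 independent linear conditions on $(L,Q_1,Q_2,Q_3)$. So such a singularity costs two conditions. Containing $Z$ costs three more, and $Z$ has only four parameters.

It follows that $V$ is singular only at the two points $x=y=z=\sigma\tau=0$.

Put $m=\operatorname{mult}_ZD\ge1/\lambda$. Comparing $D$ with $F_1+F_2+H_0$ shows that its proper transform on $V$ satisfies $D_V\sim(3-m)G$. So $m\le3$ and $0\le\lambda m-1<1$. The log pullback of $\Delta$ to $\tilde X$ is therefore non-klt along a curve $\tilde Z$ dominating $Z$.

Suppose $\tilde Z$ lies on the proper transform of some $S\in\{F_1,F_2,H_0\}$. Let $a$ be the coefficient of $S$ in $D$, and $k$ that of $Z$ in $D_S$. Inversion of adjunction gives $\lambda(a+k)\ge2$, so $a+k>3$.

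- If $S=H_0$, then $a\le1$, and the conic fibres over $\{z=0\}$ give $k\le2$.
- If $S=F_1$, the scheme $\{zL=Q_2=0\}\subset\mathbb P^2$ has a point off $\{z=0\}$. Otherwise it would have a point of length at least 3, and $F_1$ would be worse than nodal. General lines through this point give curves in $F_1$ that meet $Z$ and have degrees 2 and 3 on $-K_X$ and $E_1$. So $k+3e\le2$, where $e$ is the coefficient of $E_1$. Also $a\le1+e$ by Lemma 2.6(b).

Both cases give $a+k\le3$, and $F_2$ is symmetric to $F_1$.

Hence $\tilde Z$ lies on none of the three surfaces, and $\tilde X\dashrightarrow V$ is an isomorphism at its generic point. So the divisor
$$\lambda D_V+(\lambda m-1)G\sim(3\lambda-1)G$$
is non-klt along a curve on which $(x:y)$ is nonconstant. By Lemma 4.2, this curve is a line through a point with $x=y=0$. But $(x:y)$ is constant on every such line. ∎

Every type listed in Theorem 1.1 has now been treated.
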